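\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\trL}{\operatorname{tr}_{\Lambda}}
\newcommand{\dimL}{\operatorname{dim}_{\Lambda}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Lg}{\mathbf{L}}
\newcommand{\Db}{D^{\mathcal{F}_{\partial}}}
\newcommand{\san}{\sigma_{\Lambda,\mathrm{an}}}
\newcommand{\sho}{\sigma_{\Lambda,\mathrm{Hodge}}}
\newcommand{\sdr}{\sigma_{\Lambda,\mathrm{dR}}}
\newcommand{\drel}{d_{\mathrm{rel}}}
\newcommand{\Hrel}{H_{\mathrm{rel}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathbf{i}}
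\newcommand{\eps}{\varepsilon}

\title[The signature formula for measured foliations]{A short proof of the
Atiyah--Patodi--Singer signature formula for measured foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_0$ be a compact manifold with an oriented $4k$--dimensional foliation
$\F_0$, transverse to the boundary and equipped with a holonomy invariant
transverse measure $\Lambda$. Antonini proved that the analytic, Hodge and
de Rham $\Lambda$--signatures of $(X_0,\partial X_0)$ agree, and that their
common value is
$$\langle \Lg(T\F_0),C_\Lambda\rangle+\tfrac12\,\eta_\Lambda(\Db).$$
We give a short proof of the whole statement. The formula is deduced from the
local index theorem by a one--variable Sobolev inequality on the cylindrical
end. The signatures are compared by extending relative cocycles by zero. We use
no index theorem for manifolds with boundary or with ends, no extended
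solutions, no elliptic boundary problems and no long exact sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The signature of a closed oriented manifold of dimension $4k$ can be read from
the wedge product on de Rham cohomology, from the Hodge star on harmonic forms,
or from the index of $d+d^*$. Hirzebruch's formula expresses it as the integral
of the $\Lg$--form. With von Neumann dimensions in place of ordinary ones, these
facts persist for Galois coverings (Atiyah \cite{At}) and for measured
foliations (Connes \cite{Co}).

For a manifold with boundary, Atiyah, Patodi and Singer \cite{APS} attach a
cylinder and show that the signature is the $L^2$--index of the signature
operator on the resulting complete manifold. The formula acquires the eta
invariant of the boundary. Their argument uses the discreteness of the boundary
spectrum, which is lost for coverings and foliations. In both settings
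Ramachandran \cite{Ra} proved the index theorem for the spectral boundary
problem. For coverings, Vaillant \cite{Va} computed the $L^2$--index on the
manifold with cylindrical ends, and L\"uck and Schick \cite{LS} identified it
with the de Rham signature. The foliated case is the following theorem; its
terms are defined in the text.

\begin{theorem}[Antonini \cite{An2}]\label{main}
Let $X_0$ be a compact manifold with boundary and $\F_0$ an oriented
$4k$--dimensional foliation transverse to the boundary, with a leafwise metric
of product type near the boundary and a holonomy invariant transverse measure
$\Lambda$. The three $\Lambda$--signatures are finite and coincide,
$$\sdr(X_0,\partial X_0)=\sho(X_0,\partial X_0)=\san(X_0,\partial X_0),$$
and
$$\sdr(X_0,\partial X_0)=\langle \Lg(T\F_0),C_\Lambda\rangle
+\tfrac12\,\eta_\Lambda(\Db).$$
\end{theorem}

The proof in \cite{An2} has three stages. The first is the index theorem of
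\cite{An1}, which follows Vaillant in making the operator Breuer--Fredholm by a
two--parameter perturbation. (The later work \cite{PV} on Witt spaces also
follows Vaillant's strategy.) That theorem has a correction term
$h^-_\Lambda-h^+_\Lambda$ coming from extended solutions, and the second stage
shows that this term is zero. The third stage adapts \cite{LS}. It needs
elliptic boundary problems on leaves of bounded geometry and the weak exactness
of the long $L^2$--cohomology sequence of the pair.

We replace these stages by two direct arguments. In both, the absence of a
spectral gap costs only a multiple of $N(\eps)$, the $\Lambda$--dimension of the
part of the boundary Laplacian with spectrum in $(0,\eps^2]$. This number tends
to zero with $\eps$.

\begin{itemize}
\item \emph{The formula.} Cut off the heat supertrace far out on the cylinder.
Its time derivative involves only the operator $\pm{*d}$ of the cross--section,
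with no normal derivative. For bounded times this derivative converges to the eta
integrand as the cutoff recedes. For large times, the modes of $*d$ below
$\eps$ contribute at most $2N(\eps)$ by a Sobolev inequality in the normal
variable, and the other modes are controlled by the heat trace
(Proposition~\ref{tail}).
\item \emph{The comparison.} Extension by zero maps relative cohomology to
harmonic forms and preserves the intersection form. Harmonic forms with no
boundary modes below $\eps$ decay exponentially, so they are exact on the
cylinder and lie in the range. The range is therefore dense, and Sylvester's law
of inertia applies.
\end{itemize}

Several ingredients have a history. Obtaining the eta invariant from the time
derivative of a regularized supertrace is Melrose's method \cite{Me}, and
transgression identities for the signature density are familiar from the work of
Cheeger \cite{Ch}. Integrating a decaying closed form along the cylinder is a
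step in \cite{APS}. Discarding a part of the boundary spectrum of small von
Neumann dimension is an idea used by Cheeger and Gromov \cite{CG} and, for this
very comparison, in \cite{LS} and \cite{An2}. What is new here, as far as we
know, is the large time estimate of Proposition~\ref{tail}, and the use of
extension by zero to dispense with the exact sequence.

We assume only Hodge theory and standard heat kernel estimates on complete
manifolds without boundary, listed in Section~\ref{setting}, and the basic
properties of Connes' trace, listed in the Appendix.

\section{Geometric setting}\label{setting}

Put $Y=\partial X_0$, and let $(X,\F)$ be obtained from $(X_0,\F_0)$ by
attaching a half cylinder. We choose the outward coordinate $r$ so that the
foliation and the metric are products on a neighbourhood of
$$Z=[0,\infty)\times Y,\qquad\text{and}\qquad X\setminus X_0=\{r>a\}
\quad\text{for some } a>0 .$$
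Thus $Z$ includes a collar of the boundary of $X_0$. A function of $r$ which is
constant near $0$ is extended to $X\setminus Z$ by that constant.

For a leaf $L$ of $\F$ let $L^0=L\cap X_0$ and $Y_L=\partial L^0$, so that
$L\cap Z=[0,\infty)\times Y_L$. The components of $Y_L$ are leaves of the
boundary foliation $\F_\partial$. We allow $Y_L$ to be empty or to have
infinitely many components. By compactness of $X_0$, the manifolds $L$ and $Y_L$
are complete and of bounded geometry, with bounds independent of $L$.

As usual, $\Lambda$ is finite on compact transversals. Together with the
leafwise volumes it defines measures $\mu$ on $X$ and $\mu_Y$ on $Y$. They are
finite on compact sets, and $\mu=dr\otimes\mu_Y$ on $Z$. The Ruelle--Sullivan
current $C_\Lambda$ sends a leafwise top form $f\,d\mathrm{vol}$ to
$\int f\,d\mu$.

Forms are complex valued. All spaces and operators below are families indexed by
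the leaves, and we usually omit the index. We write $\trL$, $\dimL$ and
$\|\cdot\|_2$ for Connes' trace, dimension and Hilbert--Schmidt norm; see
(A1)--(A3) in the Appendix. On $L$ put
$$\delta=d^*,\qquad D=d+\delta,\qquad \Delta=D^2,\qquad
\tau=i^{p(p-1)+2k}*\ \text{ on $p$--forms}.$$
Then $\tau$ is a self--adjoint involution, $\tau d=-\delta\tau$, and $\tau=*$ in
degree $2k$. The signature operator $D^{\pm}$ is the restriction of $D$ to
$\{\tau=\pm1\}$. Let $P$ be the projection onto $\Hh=\ker_{L^2}\Delta$. The
operators of $Y_L$ are denoted $d_Y,\delta_Y,\Delta_Y$, and $\gamma_r$ is the
pull--back of forms from $L$ to $\{r\}\times Y_L$.

We use the following standard facts. All constants are independent of the leaf.

\begin{enumerate}
\item[(H0)] \emph{Completeness} \cite{Ga,Che}. On $L$, and likewise on $Y_L$,
there are compactly supported smooth functions $0\le f_n\le1$ with $f_n\to1$
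pointwise and $\|df_n\|_\infty\to0$. The minimal and maximal extensions of $d$
agree, $D$ and $\Delta$ are essentially self--adjoint, and
$$L^2=\Hh\oplus\overline{\im d}\oplus\overline{\im\delta},\qquad
\ker d=\Hh\oplus\overline{\im d}.$$

\item[(H1)] \emph{Smoothing} \cite{Ro}, \cite[\S3]{Va}. The domain of
$\Delta^{m/2}$ is the Sobolev space $H^m$. For every $m$, $e^{-t\Delta}$ is
bounded from $L^2$ to $H^m$ and to $C^m_b$, locally uniformly in $t>0$. The same
holds on $Y_L$.

\item[(H2)] \emph{Locality} \cite{CGT}, \cite[Proposition 3.9 and the estimate
after it]{Va}. Let $x=(r,y)\in Z$ with $r\ge2$, and let $0<t\le T$. At $(x,x)$,
the heat kernels of $L$ and of $\mathbb R\times Y_L$, and also their first
derivatives, differ by at most $C_T\exp(-r^2/(C_Tt))$.

\item[(H3)] \emph{The local index theorem} \cite{BGV,Ro}. As $t\to0$,
$\tr(\tau e^{-t\Delta})(x,x)\,d\mathrm{vol}$ converges uniformly to the top
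degree part of the Hirzebruch form $\Lg(T\F)$.
\end{enumerate}

Call a leafwise differential operator on $X$ \emph{admissible} if its
coefficients are smooth and compactly supported. By (H1), the kernel of any
derivative of $e^{-t\Delta}$ is square integrable in its second variable,
uniformly in the first. So (A2) shows that $Qe^{-t\Delta}$ and
$\gamma_rQe^{-t\Delta}$ are Hilbert--Schmidt for admissible $Q$. In the same way
$\trL e^{-t\Delta_Y}<\infty$. Set
$$E_\eps=1_{(0,\eps^2]}(\Delta_Y),\qquad N(\eps)=\trL E_\eps .$$
We have $E_\eps\le e^{\eps^2}e^{-\Delta_Y}$, and $E_\eps$ decreases strongly to
$0$ as $\eps\to0$. By normality of the trace,
\begin{equation}\label{N}
N(\eps)<\infty,\qquad \lim_{\eps\to0}N(\eps)=0 .
\end{equation}

\section{Computations with the leafwise signature operator}

Write a form on the cylinder as $\alpha(r)+dr\wedge\beta(r)$, where $\alpha,\beta$
are tangential, that is, forms on $Y_L$. Then
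\begin{equation}\label{d}
d(\alpha+dr\wedge\beta)=d_Y\alpha+dr\wedge(\alpha'-d_Y\beta),
\end{equation}
and $\Delta$ acts as $-\partial_r^2+\Delta_Y$ on each of $\alpha$ and $\beta$.

Let $\ee=dr\wedge{}$ and $\ii=\ee^*$. Taking the commutator of
$\tau d=-\delta\tau$ with $r$ gives $\tau\ee=\ii\tau$, and hence
$\ee\tau=\tau\ii$. It follows that
$$\tau_Y:=-\tau\ee=-\ii\tau$$
is a unitary involution of the tangential forms. If $\alpha$ is tangential and
independent of $r$, then
$\tau_Yd_Y\alpha=\tau d\,\ee\alpha=-\delta\tau\ee\alpha=\delta_Y\tau_Y\alpha$.
Define
$$A:=\tau_Yd_Y=\delta_Y\tau_Y .$$
By (H0), $A$ is self--adjoint on the $L^2$--forms of $Y_L$, and
$A^2=\delta_Yd_Y$. We let $A$ act on the cylinder by
$\alpha+dr\wedge\beta\mapsto A\alpha$. By \eqref{d} this means
\begin{equation}\label{A}
A=-\tau\,\ee\,d\qquad\text{on } Z .
\end{equation}

The boundary operator is defined, as in \cite{An2}, by
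$D^+=c\,(\partial_r+\Db)$ on $Z$, where $c=\ee-\ii$. Identify tangential forms
with self--dual forms by $\alpha\mapsto(1+\tau)\alpha$. For tangential $\beta$ we
have
$$c(1+\tau)\tau_Y\beta=(1-\tau)\ee\tau_Y\beta=-(1-\tau)\tau\beta=(1-\tau)\beta .$$
Apply this to $\beta=(d_Y+\delta_Y)\alpha$, with $\alpha$ independent of $r$.
Since $D(1+\tau)\alpha=(1-\tau)\beta$, we find
$$\Db=\tau_Y(d_Y+\delta_Y)=A+\tau_YA\tau_Y,\qquad (\Db)^2=\Delta_Y .$$
As $\tau_Y$ commutes with $\Delta_Y$,
\begin{equation}\label{twice}
\trL(\Db e^{-t\Delta_Y})=2\trL(Ae^{-t\Delta_Y}).
\end{equation}
Ramachandran's eta invariant \cite{Ra} is
\begin{equation}\label{eta}
\eta_\Lambda(\Db)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}
\trL(\Db e^{-t\Delta_Y})\,dt .
\end{equation}
The convergence of this improper integral will come out of the proof.

\section{The analytic signature}

\begin{dfn}
The analytic signature is the measured $L^2$--index on $X$,
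$$\san(X_0,\partial X_0)=\dimL\ker_{L^2}D^+-\dimL\ker_{L^2}D^- .$$
\end{dfn}

\subsection{Harmonic forms on the cylinder}

For $\omega\in\Hh$ write $\omega(r)=(\alpha(r),\beta(r))$, and let functions of
$\Delta_Y$ act on both components. Put
$$\Hh_\eps=\{\omega\in\Hh: E_\eps\,\omega(0)=0\}.$$
This subspace is graded by the degree of forms.

\begin{lem}\label{harm}
\begin{enumerate}
\item[(a)] $\dimL(\Hh\ominus\Hh_\eps)\le2N(\eps)$.
\item[(b)] If $\omega\in\Hh_\eps$ and $r,s\ge0$, then
$\|\omega(r+s)\|\le e^{-\eps s}\|\omega(r)\|$ in each of the norms
$\|(1+\Delta_Y)^m\cdot\|_{L^2(Y_L)}$, $m\ge0$.
\item[(c)] $\dimL\Hh<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (H1), $\omega\mapsto E_\eps\omega(0)$ is a bounded random operator. It
injects $\Hh\ominus\Hh_\eps$ into $\im E_\eps\oplus\im E_\eps$, so (A3) applies.

(b) A form $\omega\in\Hh$ lies in every Sobolev space and satisfies
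$\omega''=\Delta_Y\omega$ on the cylinder. Diagonalize $\Delta_Y$. Square
integrability excludes the growing and the constant solutions, so
$$\omega(r)=e^{-r\sqrt{\Delta_Y}}\,\omega(0),\qquad \omega(0)\perp\ker\Delta_Y .$$
For $\omega\in\Hh_\eps$ the spectral measure of $\omega(0)$ is thus carried by
$(\eps^2,\infty)$.

(c) Let $P_1$ be the projection onto $\Hh_1$, and let $\psi$ be the
characteristic function of the compact set $X\setminus\{r>1\}$. By (b),
$\|(1-\psi)\omega\|^2\le e^{-2}\|\omega\|^2$ for $\omega\in\Hh_1$. Hence
$P_1\le2P_1\psi P_1$, and
$$\trL P_1\le2\|\psi P_1\|_2^2=2\|\psi e^{-\Delta}P_1\|_2^2
\le2\|\psi e^{-\Delta}\|_2^2<\infty .$$
Now use (a) and \eqref{N}.
\end{proof}

Since $\ker_{L^2}D^\pm=\Hh\cap\{\tau=\pm1\}$, the analytic signature is finite
and
\begin{equation}\label{index}
\san(X_0,\partial X_0)=\trL(\tau P).
\end{equation}

\subsection{The localized heat supertrace}

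Let $Q$ be admissible, and let $\psi$ be a compactly supported function equal to
$1$ on its support. The operator
$e^{-t\Delta/2}Qe^{-t\Delta/2}=(\psi e^{-t\Delta/2})^*(Qe^{-t\Delta/2})$ is of
trace class. Using (A2), we put
\begin{equation}\label{Theta}
\Theta_t(Q):=\trL\big(e^{-t\Delta/2}Qe^{-t\Delta/2}\big)
=\int_X\tr(Qe^{-t\Delta})(x,x)\,d\mu(x).
\end{equation}
This functional satisfies
\begin{equation}\label{cyc}
\partial_t\Theta_t(Q)=-\Theta_t(Q\Delta),\qquad
\Theta_t(QG)=\Theta_t(GQ)\quad\text{for }G=d,\ \delta,\ \tau .
\end{equation}
The first identity is the heat equation. For the second, put $h=e^{-t\Delta/4}$.
Then $M=hQh$ is of trace class, $Gh$ is bounded and $G$ commutes with $h$, so
both sides equal $\trL(MGh^2)$.

\begin{lem}\label{trans}
Let $\rho\in C_c^\infty(0,\infty)$ have integral $1$, and let
$\chi(r)=\int_r^\infty\rho$. Then
$$\partial_t\Theta_t(\chi\tau)=2\,\Theta_t(\rho A).$$
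\end{lem}

\begin{proof}
Conjugation by $\tau$ exchanges $\chi\tau d\delta$ and $\chi\tau\delta d$. So
\eqref{cyc} gives
$$\partial_t\Theta_t(\chi\tau)=-2\,\Theta_t(\chi\tau d\delta)
=-2\,\Theta_t(\delta\tau\chi d).$$
By $d^2=0$ and \eqref{A}, we have
$\delta\tau\chi d=-\tau d\chi d=-\chi'\tau\ee d=-\rho A$.
\end{proof}

\subsection{The large time estimate}

Let $\Pi=1_{(0,\eps]}(|A|)$. The range of $\Pi$ lies in
$(\ker A)^\perp=\overline{\im\delta_Y}$, and on this subspace $A^2=\Delta_Y$.
Therefore
\begin{equation}\label{Pi}
\Pi\,d_Y=0,\qquad \trL\Pi\le N(\eps).
\end{equation}

\begin{lem}\label{sob}
For $r\ge0$ put $S_r=|A|^{1/2}\Pi\gamma_r$. Then
$\|S_ru\|\le\|\Delta^{1/2}u\|$ for all $u\in H^1(L)$.
\end{lem}

\begin{proof}
By density we may take $u$ smooth with compact support. Write
$u=\alpha+dr\wedge\beta$ on the cylinder, and let $v=\Pi\alpha$. Then
$\||A|v\|\le\|A\alpha\|=\|d_Y\alpha\|$, and $v'=\Pi(\alpha'-d_Y\beta)$ by
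\eqref{Pi}. Hence, by \eqref{d},
\begin{align*}
\|S_ru\|^2=\big(|A|v(r),v(r)\big)
&=-2\operatorname{Re}\int_r^\infty(|A|v,v')\,ds\\
&\le\int_r^\infty\big(\|d_Y\alpha\|^2+\|\alpha'-d_Y\beta\|^2\big)\,ds
\le\|du\|^2 .
\end{align*}
Finally $\|du\|^2\le\|du\|^2+\|\delta u\|^2=\|\Delta^{1/2}u\|^2$.
\end{proof}

\begin{prop}\label{tail}
Let $\rho\in C_c^\infty(0,\infty)$ be non--negative with integral $1$. For all
$\eps,T>0$,
$$\int_T^\infty|\Theta_t(\rho A)|\,dt\le N(\eps)+\eps^{-1}\Theta_T(\rho).$$
\end{prop}

\begin{proof}
Put $W_{t,r}=\gamma_re^{-t\Delta/2}$. The kernel of $W_{t,r}W_{t,r}^*$ is the
tangential block of the heat kernel, restricted to $\{r\}\times Y_L$. So
\eqref{Theta} and (A2) give
$$\Theta_t(\rho A)=\int\rho(r)\,\trL\big(W_{t,r}^*AW_{t,r}\big)\,dr .$$
By the spectral theorem $\pm A\le|A|\Pi+\eps^{-1}A^2$. Thus
\begin{equation}\label{split}
|\Theta_t(\rho A)|\le\int\rho(r)\,\|S_re^{-t\Delta/2}\|_2^2\,dr
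+\eps^{-1}\int\rho(r)\,\|AW_{t,r}\|_2^2\,dr .
\end{equation}

\emph{The first term.} For $T'>T$ let
$g(\lambda)=\int_T^{T'}e^{-t\lambda}\,dt$, so that $\lambda g(\lambda)\le1$. By
Lemma~\ref{sob}, the random operator $K=S_r\,g(\Delta)^{1/2}$ is a contraction.
Its range lies in that of $\Pi$, so $KK^*\le\Pi$. Consequently
$$\int_T^{T'}\|S_re^{-t\Delta/2}\|_2^2\,dt=\trL(KK^*)\le\trL\Pi\le N(\eps).$$
Letting $T'\to\infty$, we see that the first term of \eqref{split} has integral
at most $N(\eps)$ over $[T,\infty)$.

\emph{The second term.} We have $AW_{t,r}=\tau_Y\gamma_r\,d\,e^{-t\Delta/2}$, and
$\gamma_r$ does not increase pointwise norms. By (A2) and \eqref{cyc},
$$\int\rho(r)\|AW_{t,r}\|_2^2\,dr\le\Theta_t(\delta\rho d)
\le\Theta_t(\delta\rho d)+\Theta_t(d\rho\delta)
=\Theta_t(\rho\Delta)=-\partial_t\Theta_t(\rho).$$
(Here $d\rho\delta$ is a composition of three operators, and is non--negative.)
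Since $\Theta_t(\rho)\ge0$, the integral of the right side over $[T,\infty)$ is
at most $\Theta_T(\rho)$.
\end{proof}

\subsection{The signature formula}

\begin{theorem}\label{formula}
The integral \eqref{eta} converges, and
$$\san(X_0,\partial X_0)=\langle\Lg(T\F_0),C_\Lambda\rangle
+\tfrac12\,\eta_\Lambda(\Db).$$
\end{theorem}

\begin{proof}
Fix $\rho\in C_c^\infty(0,1)$, non--negative with integral $1$. For $R\ge2$ let
$\rho_R(r)=\rho(r-R)$ and $\chi_R(r)=\int_r^\infty\rho_R$.

The top degree part of $\Lg(T\F)$ vanishes on $Z$, because there it is pulled
back from leaves of dimension $4k-1$. So (H3) gives
$$\lim_{t\to0}\Theta_t(\chi_R\tau)=\langle\Lg(T\F_0),C_\Lambda\rangle .$$
The operator $M=e^{-\Delta/2}\chi_R\tau e^{-\Delta/2}$ is of trace class, and
$e^{-t\Delta}\to P$ strongly. So (A1) gives
$$\lim_{t\to\infty}\Theta_t(\chi_R\tau)
=\lim_{t\to\infty}\trL(Me^{-(t-1)\Delta})=\trL(P\chi_R\tau P).$$
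Integrate Lemma~\ref{trans} in $t$ and apply Proposition~\ref{tail}. For $T\ge1$
and $\eps>0$ this yields
\begin{equation}\label{R}
\Big|\trL(P\chi_R\tau P)-\langle\Lg(T\F_0),C_\Lambda\rangle
-2\int_0^T\Theta_t(\rho_RA)\,dt\Big|
\le2N(\eps)+\frac2\eps\,\Theta_T(\rho_R),
\end{equation}
where the integral converges at $0$ as an improper integral.

Now let $R\to\infty$. As $P$ has finite trace, $\trL(P\chi_R\tau P)$ tends to
$\trL(\tau P)$. On each of the two components, the heat kernel of
$\mathbb R\times Y_L$ is the product of the heat kernels of $\mathbb R$ and
$Y_L$. Hence (H2) and \eqref{twice} show that
\begin{align*}
2\,\Theta_t(\rho_RA)&=(4\pi t)^{-1/2}\trL(\Db e^{-t\Delta_Y})+o(1),\\
\Theta_T(\rho_R)&=2\,(4\pi T)^{-1/2}\trL(e^{-T\Delta_Y})+o(1),
\end{align*}
where the first error is bounded and tends to zero uniformly for $0<t\le T$. In
particular \eqref{eta} converges at $0$. By \eqref{index}, the limit of
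\eqref{R} gives
\begin{multline*}
\Big|\san(X_0,\partial X_0)-\langle\Lg(T\F_0),C_\Lambda\rangle
-\frac1{2\sqrt\pi}\int_0^Tt^{-1/2}\trL(\Db e^{-t\Delta_Y})\,dt\Big|\\
\le2N(\eps)+\frac{2\trL(e^{-\Delta_Y})}{\eps\sqrt{\pi T}} .
\end{multline*}
Take $\eps=T^{-1/4}$ and let $T\to\infty$. The right side tends to zero by
\eqref{N}.
\end{proof}

\section{Fields of sesquilinear forms}

A bounded measurable field of Hermitian forms on a random Hilbert space $U$ can
be written $q(u,v)=(u,Bv)$, with $B$ a self--adjoint random operator. Let $U^+$
and $U^-$ be the spectral subspaces of $B$ for $(0,\infty)$ and $(-\infty,0)$.
When their dimensions are finite, put
$$\operatorname{sign}_\Lambda(q)=\dimL U^+-\dimL U^- .$$
We need Sylvester's law of inertia in the following form.

\begin{lem}\label{syl}
Let $V=V^+\oplus V^-$ be an orthogonal sum of random Hilbert spaces of finite
$\Lambda$--dimension, with projections $p^\pm$. Let $J:U\to V$ be a random
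operator with dense range, and let $B=J^*(p^+-p^-)J$. Then
$\dimL U^\pm=\dimL V^\pm$.
\end{lem}

\begin{proof}
For $0\ne u\in U^+$ we have $\|p^+Ju\|^2-\|p^-Ju\|^2=(u,Bu)>0$. So $p^+J$ is
injective on $U^+$, and $\dimL U^+\le\dimL V^+$ by (A3). Likewise
$\dimL U^-\le\dimL V^-$. Since $J^*$ is injective, $\ker B=\ker J$. By (A3)
again,
$$\dimL U^++\dimL U^-=\dimL(\ker J)^\perp=\dimL V .$$
As $\dimL V$ is finite, both inequalities are equalities.
\end{proof}

\section{Analytic signature $=$ Hodge signature}

On the space $\Hh^{2k}$ of square integrable harmonic $2k$--forms on $L$,
consider
$$s^\infty(\omega,\omega')=\int_L\omega\wedge\overline{\omega'}
=(\omega,\tau\omega').$$

\begin{dfn}
The Hodge signature is
$\sho(X_0,\partial X_0)=\operatorname{sign}_\Lambda(s^\infty)$.
\end{dfn}

It is finite by Lemma~\ref{harm}(c).

\begin{prop}\label{anhodge}
$\san(X_0,\partial X_0)=\sho(X_0,\partial X_0)$.
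\end{prop}

\begin{proof}
The involution $\tau$ maps $\Hh^p$ to $\Hh^{4k-p}$. With respect to the degree,
the only non--zero diagonal block of $\tau P$ is therefore the one on
$\Hh^{2k}$. Its trace is $\operatorname{sign}_\Lambda(s^\infty)$, and
\eqref{index} concludes the proof.
\end{proof}

\section{The $L^2$--de Rham signature}

Let $\drel$ be the $L^2$--closure of $d$ on the smooth compactly supported forms
on $L^0$ whose pull--back to $\partial L^0$ is zero. The reduced relative
cohomology in the middle degree is
$$\Hrel=\ker\drel^{\,2k}\big/\,\overline{\im\drel^{\,2k-1}} .$$
On $\ker\drel^{\,2k}$ consider the form
$s^0(\omega,\omega')=\int_{L^0}\omega\wedge\overline{\omega'}$. We write
$\widetilde\omega$ for the extension of $\omega$ by zero to $L$.

\begin{lem}\label{J}
The formula $J[\omega]=P\widetilde\omega$ defines a random operator
$J:\Hrel\to\Hh^{2k}$, and
$$s^0(\omega,\omega')=s^\infty(J[\omega],J[\omega']).$$
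In particular $s^0$ descends to $\Hrel$.
\end{lem}

\begin{proof}
If $\omega$ is smooth, compactly supported and has zero pull--back to the
boundary, Stokes' theorem gives $d\widetilde\omega=\widetilde{d\omega}$ in the
sense of distributions. This identity passes to the closure. So extension by
zero is an isometry which maps $\ker\drel$ into $\ker d$ and
$\overline{\im\drel}$ into $\overline{\im d}$. Thus $J$ is well defined and has
norm at most $1$.

By (H0), a relative cocycle satisfies
$\widetilde\omega-P\widetilde\omega\in\overline{\im d}$. Moreover
$\tau(\overline{\im d})=\overline{\im\delta}$ is orthogonal to $\ker d$. Hence
$s^0(\omega,\omega')=(\widetilde\omega,\tau\widetilde\omega')
=(P\widetilde\omega,\tau P\widetilde\omega')$.
\end{proof}

\begin{dfn}
The de Rham signature is
$\sdr(X_0,\partial X_0)=\operatorname{sign}_\Lambda(s^0)$, computed on $\Hrel$.
\end{dfn}

Its finiteness is part of the next result.

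\section{$L^2$--de Rham signature $=$ Hodge signature}

\begin{theorem}\label{drhodge}
The operator $J$ has dense range for $\Lambda$--almost every leaf. The de Rham
signature is finite, and
$$\sdr(X_0,\partial X_0)=\sho(X_0,\partial X_0).$$
\end{theorem}

\begin{proof}
We show that $\Hh_\eps^{2k}\subset\im J$ for every $\eps>0$. Let
$\omega\in\Hh_\eps^{2k}$, write $\omega=\alpha+dr\wedge\beta$ on the cylinder,
and put
$$\xi(r)=-\int_r^\infty\beta(s)\,ds .$$
By Lemma~\ref{harm}(b), $\xi$ is smooth and square integrable on the cylinder.
Since $d\omega=0$, \eqref{d} gives $d_Y\beta=\alpha'$. Therefore
$$d\xi=-\int_r^\infty\alpha'(s)\,ds+dr\wedge\beta=\omega .$$
Choose a smooth function $\phi(r)$ equal to $0$ for $r\le a/4$ and to $1$ for
$r\ge a/2$. Then $\phi\xi$ is in the domain of $d$, and
$$\omega_0=\omega-d(\phi\xi)$$
is a smooth closed $L^2$--form which vanishes for $r\ge a/2$.

With $f_n$ as in (H0), the forms $f_n\omega_0$ have compact support in the
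interior of $L^0$. They converge to $\omega_0$ in $L^2$, and
$d(f_n\omega_0)=df_n\wedge\omega_0\to0$. So $\omega_0\in\ker\drel$, and
$J[\omega_0]=P\omega_0=\omega$. This proves the inclusion.

By Lemma~\ref{harm}(a), the orthogonal complement of $\im J$ in $\Hh^{2k}$ has
$\Lambda$--dimension at most $2N(\eps)$ for every $\eps$. By \eqref{N} and the
faithfulness of the trace, this complement is zero. By Lemma~\ref{J}, the form
$s^0$ is represented by $J^*\tau J$. Now apply Lemma~\ref{syl} with
$V^\pm=\Hh^{2k}\cap\{\tau=\pm1\}$.
\end{proof}

Theorem~\ref{main} is the combination of Theorem~\ref{formula},
Proposition~\ref{anhodge} and Theorem~\ref{drhodge}.

\begin{rem}
Leaves that miss the boundary need no separate treatment. For them $Y_L$ is
empty, $\Hh_\eps=\Hh$ and $\omega_0=\omega$.
\end{rem}

\begin{rem}
Comparing Theorem~\ref{formula} with the index formula of \cite{An1} gives
$h^+_\Lambda=h^-_\Lambda$ for the signature operator. This identity is an input
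in \cite{An2} and a consequence here.
\end{rem}

\appendix
\section{Non--commutative integration}

We state what is used from \cite{Co}; see also \cite{MS}.

The map $L\mapsto L^0$ identifies the leaves of $\F$ with those of $\F_0$. A
measurable field of Hilbert spaces indexed by the leaves is thus a
representation of the equivalence relation of either foliation. The fields of
$L^2$--forms on $L$, $L^0$ and $Y_L$ are square integrable representations. So
are their finite sums and closed measurable subfields. Taken modulo
$\Lambda$--null sets of leaves, these are our \emph{random Hilbert spaces}; a
quotient is identified with an orthogonal complement. A \emph{random operator}
is a uniformly bounded measurable family of operators between two such fields,
again modulo null sets.

The graphs of $d$, $d_Y$ and $\drel$ are measurable, since each is generated by
countably many measurable sections built in foliated charts. Measurability is
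preserved by adjoints, products, Borel functional calculus, and passage to
kernels and closed ranges. All the families in this paper arise from these
graphs by such operations, together with bundle maps, restriction and extension
by zero.

\begin{enumerate}
\item[(A1)] The random operators on a random Hilbert space form a von Neumann
algebra with a faithful normal semifinite trace $\trL$. The traces are
compatible with passage to subfields. For a random operator $F$ between two
spaces,
$$\|F\|_2^2:=\trL(F^*F)=\trL(FF^*).$$
The Hilbert--Schmidt operators, those with $\|F\|_2<\infty$, form an ideal, and
a product of two of them is of trace class. If $M$ is of trace class, then
$F\mapsto\trL(MF)=\trL(FM)$ is continuous along bounded sequences that converge
strongly on each leaf.

\item[(A2)] If $F$ takes $L^2$--forms on $L$ to $L^2$--forms on $L$ and has
kernel $F(x,y)$, then
$$\|F\|_2^2=\int_X\int_{L_x}|F(x,y)|^2\,d\mathrm{vol}(y)\,d\mu(x),$$
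where $L_x$ is the leaf through $x$. By polarization, for Hilbert--Schmidt $F$
and $G$,
$$\trL(G^*F)=\int_X\tr(FG^*)(x,x)\,d\mu(x).$$
If the target consists of forms on $Y_L$, the outer integral is taken over
$(Y,\mu_Y)$. If the source does, the inner integral is taken over $Y_L$. In
particular the trace in \eqref{eta} is the trace of the boundary foliation.

\item[(A3)] The dimension $\dimL U$ is the trace of the identity of $U$. It is
additive on orthogonal sums. For a random operator $F:U\to V$, polar
decomposition gives
$$\dimL(\ker F)^\perp=\dimL\overline{\im F}\le\dimL V .$$
\end{enumerate}

\end{document}
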